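\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OR}{\textsf{OR}}
\newcommand{\AND}{\textsf{AND}}
\newcommand{\stag}{\textsc{Staggered Cliques}}
\newcommand{\ctr}{\textsc{Cliques to Ring}}

\begin{document}
\title{Sharp Regret Bounds for Online Team Formation\\ under Strongest and Weakest Link Synergies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal repeatedly splits $n$ agents into teams of two and sees only which teams succeed. An adaptive adversary decides which $k$ agents have high skill and which $z=n-k$ have low skill. For two synergy functions, \AND\ and \OR, the regret bounds of Eichhorn, Banerjee and Kempe differ by a term linear in $n$. For \AND, we remove this linear gap: against their lower bound of $z$ for even $k$, we achieve regret $z+O(\sqrt z)$ for all $k$, and $z+O(1)$ when $k$ is a constant fraction of $n$. For \OR, we show that the optimal regret is $(\rho+o(1))z$ with $\rho=0.7729\ldots$ whenever $z/n\le\alpha^*=0.4551\ldots$, and that it is strictly larger for $\alpha^*<z/n\le\frac12$. Both constants are expressed through Bessel functions. The same policy is asymptotically optimal for $z/n\ge\frac{18}{35}$. Neither of our policies knows $k$.
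\end{abstract}

\section{Introduction}

A manager has her programmers work in pairs and may change the pairs every week. She learns which pairs delivered, but not who was responsible. On some tasks one skilled member is enough, and on others a single unskilled member sinks the team. How many deliveries must she give up before she finds the best pairing?

Johari et al.~\cite{JKKL} introduced this problem for random binary types. Eichhorn, Banerjee and Kempe~\cite{EBK} studied it against an adaptive adversary, for every symmetric \emph{synergy function} mapping the two types to a score. They reduced the problem to four Boolean functions and solved two of them, \textsf{EQ} and \textsf{XOR}, exactly. For the \emph{strongest link} function \OR\ and the \emph{weakest link} function \AND, their upper and lower bounds have different leading terms. Closing these gaps is the first open problem in their paper.

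Suppose that $k$ of the $n$ agents have high skill, and write $z=n-k$ and $\alpha=z/n$. The table compares the bounds of~\cite{EBK} with ours. The \OR\ rows omit terms of order $\log^2z$, and the \AND\ rows assume that $k\ge2$ is even.

\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Setting & Optimal regret by~\cite{EBK} & This paper\\
\hline
\OR, $\alpha\le\alpha^*$ & between $\frac{13}{17}z$ and $\frac45z$ & $\rho z$\\
\OR, $\alpha^*<\alpha\le\frac12$ & between $\frac{13}{17}z$ and $\frac45z$ & between $(\rho+\varepsilon_\alpha)z$ and $z-n/\sigma$\\
\OR, $\alpha>\frac12$ & determined for $\alpha\ge\frac{10}{19}$ & determined for $\alpha\ge\frac{18}{35}$\\
\AND, all $\alpha$ & between $z$ and $z+\lfloor\min(k,z)/4\rfloor$ & between $z$ and $z+6\sqrt z+2$\\
\AND, fixed $\alpha<1$ & as above & $z+O(1)$\\
\hline
\end{tabular}
\end{center}
Here $\varepsilon_\alpha>0$, and, with $\mathrm I_0,\mathrm I_1$ the modified Bessel functions,
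\begin{equation}\label{eq:constants}
\begin{aligned}
\tau&=2\mathrm I_0(\sqrt2)+\sqrt2\,\mathrm I_1(\sqrt2)=4.4038\ldots, & \rho&=1-1/\tau=0.7729\ldots,\\
\sigma&=4+2\mathrm I_0(\sqrt2)+2\sqrt2\,\mathrm I_1(\sqrt2)=9.6756\ldots, & \alpha^*&=\tau/\sigma=0.4551\ldots.
\end{aligned}
\end{equation}
Thus the leading term is now known for \AND, and for \OR\ outside the window $\alpha^*<\alpha<\frac{18}{35}\approx0.514$. Previously the \OR\ case was open for all $0<\alpha<\frac{10}{19}$. Inside the window we improve the upper bound, and for $\alpha\le\frac12$ also the lower bound, but we do not determine the optimum.

Under \OR\ (Section~\ref{sec:or}), the optimal policy prepares a different graph for each future round. These graphs alternate between cliques and cliques with pendant edges, because a clique of odd order cannot be split into perfect matchings. The threshold $\alpha^*$ is the point at which there are no longer enough agents to build them all. Under \AND\ (Section~\ref{sec:and}), we merge cliques for about $\sqrt z$ rounds and then pass to a ring, by a transition that adds nothing to the regret bound.

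\subsection{Related Work}

The closest work is~\cite{EBK}, and we know of no later improvement of its bounds. Our \OR\ adversary follows their outline, including an exchange argument and the idea of placing low-skill agents on an independent set. The new ingredient is a potential function that determines which independent set to use. Our \OR\ policy keeps their principle of exploring only with surplus known low-skill agents, and uses their 4-clique strategy as a fallback. For \AND, the doubling of cliques and the exploration of cliques by known high-skill agents come from~\cite{JKKL}. The double ring, and the idea of cutting discovered agents out of it, come from~\cite{EBK}.

Our independent set lemma combines Brooks' theorem~\cite{Brooks} with the greedy argument behind the Caro--Wei bound and its weighted versions~\cite{STY}; see Kelly and Postle~\cite{KP} for other results that combine these themes. More distant relatives of the model include combinatorial bandits~\cite{CBL} and matching bandits~\cite{Sentenac}, where rewards are not determined by fixed binary types.

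\section{Model}

\subsection{Agents, Types, and Teams}

We use the model of~\cite{EBK}. There is an even number $n$ of agents. Of these, $k$ are \emph{1-agents} (high skill) and $z=n-k$ are \emph{0-agents} (low skill). In every round the algorithm plays a perfect matching, whose edges are called \emph{teams}, and observes which teams succeed. Under \OR, a team succeeds if it contains a 1-agent. Under \AND, it succeeds if both members are 1-agents.

\subsection{Adversarial Types and Regret}

The regret of a round is the largest possible number of successful teams minus the number achieved. Total regret is summed over all rounds. The adversary answers after seeing each matching, subject to consistency with some assignment that has exactly $k$ 1-agents. Against this adversary it suffices to consider deterministic algorithms, and the regret of such an algorithm is its worst case over fixed assignments. Our algorithms know only $n$, while our lower bounds hold even if $k$ is known.

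Let $\delta=\max(0,z-n/2)$. Counting agents shows that the regret of a round is
\begin{equation}\label{eq:round}
\#\{(0,0)\text{-teams}\}-\delta\quad\text{under \OR},\qquad
\tfrac12\big(\#\{(0,1)\text{-teams}\}-(k\bmod2)\big)\quad\text{under \AND}.
\end{equation}

\section{The Strongest Link Setting (\OR)}\label{sec:or}

There is no regret if $z\le1$, so we assume $z\ge2$. We begin with the lower bound.

\begin{theorem}\label{thm:orlb}
For $\alpha\le\frac12$, every algorithm incurs regret at least $\lfloor\rho z\rfloor$ in the worst case. Moreover, for each $\alpha\in(\alpha^*,\frac12]$ there is $\varepsilon_\alpha>0$ such that every algorithm incurs regret at least $(\rho+\varepsilon_\alpha)z-1$.
\end{theorem}

The following sequences govern both the adversary and the algorithm. For $d\ge1$, let $p_d=2$ if $d$ is odd and $p_d=1$ if $d$ is even. Put
\[
s_d=d-1+p_d,\qquad c_1=1,\qquad c_{d+1}=\frac{p_d\,c_d}{s_d},\qquad V_d=\frac1{c_d}\sum_{i\ge d}\frac{c_i}{s_i}.
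\]
So $s_d$ is $d$ rounded up to an even number, and $V_d=(1+p_dV_{d+1})/s_d$. Induction gives $c_{2i+1}=1/(2^i\,i!^2)$ and $c_{2i+2}=1/(2^i\,i!\,(i+1)!)$. The odd and even terms therefore sum to $\mathrm I_0(\sqrt2)$ and $\sqrt2\,\mathrm I_1(\sqrt2)$, respectively. Since $c_d/s_d=c_{d+1}/p_d$, the constants in~\eqref{eq:constants} satisfy
\[
\tau=2+2V_1,\qquad \sigma=4+2\sum_{d\ge1}c_d .
\]
For $d\ge2$, the map $v\mapsto(1+p_dv)/s_d$ sends $[0,\frac1{d-1}]$ into itself. Applying this to the partial sums gives $V_d\le\frac1{d-1}$. Consequently $V_d-V_{d+1}=(1-(d-1)V_{d+1})/s_d>0$ for all $d\ge1$.

We write $N(J)$ for the set of neighbors of a vertex set $J$.

\begin{lemma}\label{lem:indep}
Let $G$ be a union of $d$ matchings, let $X$ be a set of vertices, and let $X^\circ$ consist of those vertices of $X$ whose degree in $G$ is less than $d$. Let $v\ge0$ satisfy $(d-1)v\le1$, and put $u=(1+p_dv)/s_d$. Then some independent set $J\subseteq X$ satisfies
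\[
w_v(J):=(1+2v)|J|-v\,|N(J)\setminus X|\ \ge\ u|X|+\frac vd\,|X^\circ| .
\]
\end{lemma}

\begin{proof}
Note that $u\ge v$. Start with $X'=X$. While possible, choose $x\in X'$ that has $j\le s_d-1$ neighbors in $X'$, add it to $J$, and delete it and these neighbors from $X'$. Vertices of $X^\circ$ always qualify, and we choose them first.

The vertex $x$ has at most $\deg(x)-j$ neighbors outside $X$. So it raises $w_v(J)$ by at least
\[
\big[1+2v-v(d-j)\big]+v\,(d-\deg(x)).
\]
For $j=s_d-1$ the bracket equals $1+p_dv=(j+1)u$. Lowering $j$ by one lowers the bracket by $v\le u$, so the bracket is always at least $(j+1)u$. If $x\in X^\circ$, the second term is at least $v$, and the step deletes at most $d$ vertices. All of $X^\circ$ is deleted in such steps. This accounts for the share of the claimed bound that belongs to deleted vertices.

If the process stops with $X'\neq\emptyset$, then $d$ is even and $G[X']$ is $d$-regular, with no edges leaving $X'$. Each of the $d$ matchings is then perfect on every component of $G[X']$, so the components have even order. Brooks' theorem~\cite{Brooks} states that a connected graph of maximum degree $d$ is $d$-colorable unless it is $K_{d+1}$ or an odd cycle. Both exceptions have odd order here. Adding a largest color class to $J$ raises $w_v(J)$ by at least $(1+2v)|X'|/d\ge u|X'|$.
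\end{proof}

We now describe the adversary for $\alpha\le\frac12$. It fixes an integer $1\le a\le z/2$. It maintains a set $Z$ of declared 0-agents, a set $O$ of declared 1-agents, and a graph $G$ of successful teams on the set $U$ of undeclared agents. In round~1 it declares $a$ teams unsuccessful and puts their members in $Z$. The other teams form $G$. As long as $|Z|<z$, it handles round $d+1$ as follows, and once $|Z|=z$ it \emph{stops} and gives type 1 to everyone else.

\begin{enumerate}
\item Suppose the matching pairs two agents of $Z$. Since $|Z|<n/2$, some team $(x,y)$ avoids $Z$. The adversary modifies the matching by pairing $x$ and $y$ with those two agents, and repeats until no team lies inside $Z$. As observed in~\cite{EBK}, such a swap cannot increase the number of unsuccessful teams.
\item Let $X_d\subseteq U$ be the set of undeclared agents now paired with $Z$. The adversary chooses a set $J\subseteq X_d$ that is independent in $G$. If $|Z|+|J|\ge z$, it adds $z-|Z|$ agents of $J$ to $Z$ and stops.
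\item Otherwise it moves $J$ to $Z$, and moves $(X_d\setminus J)\cup N(J)$ to $O$. The teams of the modified matching that meet $J$ fail, and all others succeed. Teams with both members still in $U$ are added to $G$.
\end{enumerate}
Every agent involved in a swap has a declared type by the end of the round, so the outcomes of the original matching are determined too.

\begin{lemma}\label{lem:adversary}
If the adversary stops, then its answers are consistent with the final assignment, and the regret is at least $z-a$.
\end{lemma}

\begin{proof}
A team of a modified matching that is declared successful either has a member in $O$ by the end of its round or becomes an edge of $G$. Whenever an endpoint of an edge of $G$ enters $Z$, the other endpoint receives type 1. This proves consistency. The modified matchings contain $a+(z-2a)$ unsuccessful teams, and the original ones contain at least as many.
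\end{proof}

After round $d$, the graph $G$ is a union of $d$ matchings. Let $\Delta_d=|Z|-|O|$ at that time. Then $\Delta_1=2a$ and $|X_d|\ge\Delta_d$. Step 3 gives $\Delta_{d+1}=\Delta_d-|X_d|+2|J|-|N(J)\setminus X_d|$. Hence, for every $v$,
\begin{equation}\label{eq:step}
|J|+v\Delta_{d+1}=w_v(J)-v\,(|X_d|-\Delta_d).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:orlb}]
For the first claim, take $a=\lceil z/\tau\rceil\le z/2$. Choose $J$ by Lemma~\ref{lem:indep} with $v=V_{d+1}$, so that $w_v(J)\ge V_d|X_d|$. Since $V_d\ge V_{d+1}$ and $|X_d|\ge\Delta_d$, equation~\eqref{eq:step} yields
\[
|J|+V_{d+1}\Delta_{d+1}\ge V_d\Delta_d .
\]
Thus $|Z|+V_d\Delta_d$ never decreases, and it starts at $\tau a\ge z$. While $|Z|<z$ we therefore have $\Delta_d>0$, so $X_d$ and $J$ are nonempty. The adversary eventually stops, and the regret is at least $z-a=\lfloor\rho z\rfloor$.

For the second claim, we add to the potential a small multiple of the number of agents that the algorithm has used up. Choose $m\ge2$ so that $\sigma_m:=4+2\sum_{d\le m}c_d$ satisfies $\alpha\sigma_m>\tau$. Let $b_2=2$, and $b_d=1$ for $d\ne2$. For $\lambda>0$, define $v_d=V_d$ for $d>m$, and
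\[
v_d=\frac{1+p_dv_{d+1}}{s_d}+\lambda b_d\qquad(d\le m).
\]
Fix $\lambda$ so small that $\lambda\le v_{d+1}/d$ and $(d-1)v_{d+1}\le1$ for all $d\le m$. Then $v_d\ge v_{d+1}$ for all $d$, and $v_1=V_1+\lambda\sum_{d\le m}b_dc_d$.

Let $Y=N(X_2)\setminus X_2$, computed in $G$ before round 3. Put $y_2=|X_2|+|Y|$, put $y_d=|X_d\setminus X_d^\circ|$ for the other $d\le m$, and put $y_d=0$ for $d>m$. An agent of $Y$ loses an edge in round 3, so it has degree less than $d$ after every round $d\ge3$ that it spends in $U$. The sets counted by the $y_d$ are therefore disjoint, and $\sum_dy_d\le n-2a$.

We claim that $J$ can always be chosen so that, with $v=v_{d+1}$,
\begin{equation}\label{eq:perturbed}
w_v(J)+\lambda y_d\ge v_d|X_d| .
\end{equation}
Lemma~\ref{lem:indep} gives this if $d\ne2$, and also if $d=2$ and $|Y|\ge|X_2|$. In the remaining case $G$ is bipartite, and its two sides split $X_2$ into independent sets $J_1,J_2$. The sets $N(J_i)\setminus X_2$ partition $Y$, so one of $J_1,J_2$ has
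\[
w_v(J_i)\ge\frac{1+v}2\,|X_2|+\frac v2\,(|X_2|-|Y|).
\]
As $\lambda\le v/2$, this implies~\eqref{eq:perturbed}. In every case $J$ is nonempty when $X_d$ is.

By~\eqref{eq:step} and~\eqref{eq:perturbed}, the quantity $|Z|+v_d\Delta_d+\lambda\sum_{i<d}y_i$ never decreases. Hence
\[
|Z|+v_d\Delta_d\ \ge\ 2a+2av_1-\lambda(n-2a)\ =\ (\tau+\lambda\sigma_m)\,a-\lambda n .
\]
With $a=\lceil(z+\lambda n)/(\tau+\lambda\sigma_m)\rceil$ the right side is at least $z$, so the adversary stops as before. This choice equals $\lceil(1/\tau-\varepsilon_\alpha)z\rceil$, where $\varepsilon_\alpha=\frac1\tau-\frac{1+\lambda/\alpha}{\tau+\lambda\sigma_m}$ is positive because $\alpha\sigma_m>\tau$. In particular $a\le z/2$, and Lemma~\ref{lem:adversary} completes the proof.
\end{proof}

\subsection{The \stag\ Algorithm}

Call an agent \emph{exposed} once it has been in an unsuccessful team. An unsuccessful team is a \emph{discovery} if neither member was exposed before, and a \emph{hit} if exactly one was. Let $a$ be the number of discoveries in round 1. From then on the algorithm partitions the agents into three classes:
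\begin{itemize}
\item \emph{Scouts} are exposed agents without a fixed partner.
\item \emph{Closed teams} consist of an exposed agent and a known 1-agent. They are replayed forever.
\item \emph{Open teams} consist of two unexposed agents who have succeeded together. They are replayed whenever nothing else is scheduled for them.
\end{itemize}
Initially the $2a$ exposed agents are scouts, and all other teams are open. To \emph{explore} an open team is to pair its members with two scouts. A member who succeeds forms a closed team with its scout. At most one member fails, and then it and its scout are \emph{released} as scouts for the next round. If members of two open teams form a discovery, both of those open teams become closed. The number of scouts is therefore even and never exceeds $2a$.

A \emph{gadget of type $d$} is a group of open teams that is prepared for exploration in round $d+1$.
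\begin{itemize}
\item \textbf{Odd $d$.} The gadget is a \emph{clique} of $d+1$ agents. In rounds $1,\dots,d$ they play a 1-factorization of $K_{d+1}$ that starts with their round-1 teams. In round $d+1$ the clique is explored.
\item \textbf{Even $d$.} The gadget has two cliques $A,A'$ of $d$ agents each, completed in the same way in rounds $1,\dots,d-1$. It also has $d$ \emph{pendant teams} $(x_i,x_i')$, $i\in\mathbb Z_d$. In round $d$, the agents of $A$ are paired with the $x_i$, and those of $A'$ with the $x_i'$. In round $d+1$, both cliques are explored and each $x_i'$ is paired with $x_{i+1}$.
\end{itemize}
Agents leave a gadget only in whole teams. Survivors whose scheduled partner has left are therefore even in number, and we pair them arbitrarily with each other. Any two survivors of a completed clique have succeeded together, so each clique yields at most one hit.

Suppose that both cliques of an even gadget yield a hit, and that no pendant team has left by the end of round $d+1$. The round-$d$ partners of the two new 0-agents are then known 1-agents, one of the form $x_i$ and one of the form $x_j'$. Deleting them from the cycle $x_1x_1'x_2x_2'\cdots$ of successful teams leaves paths with even numbers of vertices. We re-pair these paths into $d-1$ open teams, and close the two known 1-agents with two of the four scouts. So an explored gadget of any type releases at most two scouts, with one exception. An even gadget that has two hits and has lost a pendant team releases four, and we call it \emph{spoiled}.

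Let $\ell_d=2s_d/p_d$ be the number of clique agents in a gadget of type $d$, and let $g_d=\lfloor ac_{d+1}\rfloor$. Since $\ell_dc_{d+1}=2c_d$, we have
\begin{equation}\label{eq:sizes}
\ell_dg_d\le2ac_d,\qquad\text{and}\qquad 2g_{d-1}<\ell_d(g_d+1)\quad(d\ge2).
\end{equation}
The scouts, the cliques of $g_d$ gadgets of each type $d$, and the pendant teams of type 2 together take at most $2a+2a\sum_dc_d+4g_2\le\sigma a$ agents. So the setup in Algorithm~\ref{alg:or} is feasible.

\begin{algorithm}[ht]
\caption{\stag}\label{alg:or}
\smallskip
\textbf{Round 1:} Play any matching, and let $a$ be the number of unsuccessful teams.

\smallskip
\textbf{Setup:} If $a\le n/\sigma$, form $g_d$ gadgets of each type $d\ge1$, for now assigning pendant teams only to type 2. Otherwise form only $\min(a,n/2-a)$ gadgets of type 1. Group the remaining open teams, except at most one, into \emph{quads} of two teams. The quads form the \emph{reserve}, and each completes a 4-clique in rounds 2 and 3.

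\smallskip
\textbf{Round $d+1$ ($d\ge1$):} Explore gadgets of type $d$ one by one, as long as enough scouts remain for the next one. The other scouts \emph{overflow} and explore quads, at most one of them only in half. The other half of that quad leaves the reserve. From round 4 on, a hit in the explored half shows that the other half consists of 1-agents; close them with the two released scouts.

\smallskip
\textbf{After round 3:} Give the gadgets of even type $d\ge4$ their pendant teams. Use those left open by gadgets of type 2, and take any shortfall from the reserve.

\smallskip
\textbf{If the reserve cannot meet a request,} it is \emph{exhausted}. Scouts left without a task in that round explore any further open teams. In later rounds, abandon all gadgets and explore arbitrary open teams. Pair two scouts only if every open team is being explored.
\smallskip
\end{algorithm}

If two scouts are ever paired, then every team contains an exposed agent in that round and in all later rounds, so these rounds have no regret. Before that, every unsuccessful team exposes a new agent. Hence there is a last round $T$ with positive regret, unless the regret is zero. Let $D$ and $H$ be the numbers of discoveries and hits in rounds $1,\dots,T$. By~\eqref{eq:round},
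\begin{equation}\label{eq:regret}
\text{regret}=D+H-T\delta,\qquad 2D+H\le z .
\end{equation}
Taking a convex combination, for $\beta,c\ge0$ we obtain
\begin{equation}\label{eq:convex}
H\le\beta D+c\quad\Longrightarrow\quad D+H\le\frac{1+\beta}{2+\beta}\,z+c .
\end{equation}
The next lemma limits the damage that the adversary can do by making discoveries after round~1.

\begin{lemma}\label{lem:reserve}
Let $a\le n/\sigma$. Consider any time up to the first request that the reserve cannot meet, and let $D'$ be the number of discoveries made after round 1 so far. Then the reserve has yielded at most $2D'+O(\log^2z)$ hits. The total number of agents that it has lost or been asked for is at most $8D'+O(\log^2z)$.
\end{lemma}

\begin{proof}
Let $o_d$ be the overflow in round $d+1$, and $r_d$ the number of scouts that the reserve releases in that round. Then $o_1=r_1=0$ and $r_2\le o_2$. For $d\ge3$ the quads are 4-cliques, so $r_d\le o_d/2$.

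Let $L_d$ be the number of clique agents lost by gadgets of type $d$, and $P_d$ the number of these gadgets that are spoiled. There are at most $2g_{d-1}+2P_{d-1}+r_{d-1}$ scouts in round $d+1$. Either all gadgets of type $d$ are explored, which occupies $\ell_dg_d-L_d$ scouts, or $o_d<\ell_d$. In both cases~\eqref{eq:sizes} gives
\begin{equation}\label{eq:overflow}
o_d\le r_{d-1}+2P_{d-1}+L_d+\eta_d\qquad(d\ge2),
\end{equation}
where $\eta_d=\ell_d$ if $g_{d-1}>0$, and $\eta_d=0$ otherwise. Since $c_{d+1}\le2^{1-d}$, only $O(\log z)$ types occur, and $\sum_d\eta_d=O(\log^2z)$. After the last type, the number of scouts at least halves in each round, so $O(\log z)$ rounds have overflow.

Write $D'=D_0+D_2+D_3$ for the discoveries made in the reserve, in gadgets of type 2, and in gadgets of higher type, respectively. In a gadget of type 2, a discovery in round 2 removes an entire clique of two agents, after which the gadget cannot be spoiled. A discovery in round 3 removes only pendant teams. Hence $L_2+2P_2\le2D_2$. In a gadget of higher type, a discovery either removes four clique agents and no pendant team, or removes at most two clique agents and spoils at most one gadget. Hence $\sum_{d\ge3}(L_d+2P_d)\le4D_3$. Now~\eqref{eq:overflow} gives $o_2\le L_2+4\le2D_2+4$, and summing it over $d\ge3$ gives
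\[
\sum_{d\ge3}o_d\le2\Big(o_2+2P_2+\sum_{d\ge3}(L_d+2P_d)\Big)+O(\log^2z)\le4D_2+8D_3+O(\log^2z).
\]
The reserve yields at most $o_2/2+\sum_{d\ge3}\lceil o_d/4\rceil\le2D_2+2D_3+O(\log^2z)$ hits, as claimed.

Gadgets of even type $d\ge4$ need $\sum dg_d\le a\sum c_d\le a/3$ pendant teams, where the sums run over those $d$. They need none unless $a\ge16$, so the demand is at most $g_2=\lfloor a/2\rfloor$. Every gadget of type 2 without a discovery supplies at least one team. The reserve is therefore asked for at most $D_2$ pendant teams. It also loses $4D_0$ agents to discoveries, and $O(\log z)$ agents as unused halves of quads. Adding the overflow, the total is at most $4D_0+8D_2+8D_3+O(\log^2z)$.
\end{proof}

\begin{lemma}\label{lem:total}
For every $\alpha$, we have $D+H\le\max\{\rho z,\ z-n/\sigma\}+O(\log^2z)$.
\end{lemma}

\begin{proof}
Suppose first that $a\le n/\sigma$ and that the reserve is not exhausted by round $T$. A gadget of type $d$ has $2/p_d$ cliques, so the gadgets yield at most $\sum_d2g_d/p_d\le2aV_1=(\tau-2)a$ hits. By Lemma~\ref{lem:reserve} and $\tau-2>2$,
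\[
H\le(\tau-2)a+2(D-a)+O(\log^2z)\le(\tau-2)D+O(\log^2z).
\]
Then~\eqref{eq:convex} gives $D+H\le\rho z+O(\log^2z)$.

Otherwise we claim that $D\ge n/\sigma-O(\log^2z)$. This is clear if $a>n/\sigma$. If $a\le n/\sigma$, the reserve starts with at least $n-\sigma a-2$ agents. By Lemma~\ref{lem:reserve}, exhaustion requires $n-\sigma a\le8(D-a)+O(\log^2z)$, and the claim follows from $8<\sigma$. Finally, $D+H\le z-D$ by~\eqref{eq:regret}.
\end{proof}

\subsection{Majority High-Skill Regime ($\alpha\le\frac12$)}

\begin{theorem}\label{thm:orhigh}
For $\alpha\le\frac12$, \stag\ has regret at most $\max\{\rho z,\ z-n/\sigma\}+O(\log^2z)$. In particular, the optimal regret is $\rho z+O(\log^2z)$ for all $\alpha\le\alpha^*$.
\end{theorem}

\begin{proof}
Here $\delta=0$, so the bound follows from~\eqref{eq:regret} and Lemma~\ref{lem:total}. The maximum equals $\rho z$ exactly when $z/\tau\le n/\sigma$, that is, when $\alpha\le\alpha^*$. Theorem~\ref{thm:orlb} gives the matching lower bound.
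\end{proof}

By the second part of Theorem~\ref{thm:orlb}, no algorithm extends the constant $\rho$ to any $\alpha\in(\alpha^*,\frac12]$.

\subsection{Majority Low-Skill Regime ($\alpha>\frac12$)}

In this regime, Eichhorn et al.~\cite[Section 4]{EBK} prove that, up to rounding, every algorithm has regret at least $L(\alpha)\,n$, where
\[
L(\alpha)=\max\Big\{\frac{1-\alpha}2,\ \frac{3-4\alpha}3,\ \frac{6-9\alpha}4\Big\}.
\]

\begin{theorem}\label{thm:orlow}
For $\alpha>\frac12$, \stag\ has regret at most
\[
\max\Big\{L(\alpha),\ \frac{18-29\alpha}9,\ \frac52-4\alpha-\frac1\sigma\Big\}\cdot n+O(\log^2z).
\]
The maximum equals $L(\alpha)$ for all $\alpha\ge\frac{18}{35}$.
\end{theorem}

\begin{proof}
Each explored team yields at most one hit, so every round has at most $a$ hits. We claim that round 4 has at most $a/2+2D'+4$ hits, where $D'$ counts the discoveries in rounds 2 and 3.

If $a>n/\sigma$, then all but at most two of the open teams in round 4 lie in 4-cliques of the reserve, and the claim follows. If $a\le n/\sigma$, then at most $2g_2+2P_2+o_2$ scouts enter round 4. Here $o_2$ is at most $4$ plus twice the number of discoveries in round 2. Also, $P_2$ is at most the number of discoveries in round 3 plus $o_2/2$; the last term covers pendant teams taken when the reserve is exhausted. So there are at most $a+4D'+8$ scouts, and at most half as many hits.

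Consequently $H\le\beta_TD+4$ for $T\le4$, with $(\beta_1,\dots,\beta_4)=(0,1,2,\frac52)$. By~\eqref{eq:regret} and~\eqref{eq:convex}, the regret for $T=1,2,3,4$ is at most $4$ plus
\[
\tfrac12z-\delta,\qquad\tfrac23z-2\delta,\qquad\tfrac34z-3\delta,\qquad\tfrac79z-4\delta,
\]
respectively. For $T\ge5$, Lemma~\ref{lem:total} bounds it by $z-n/\sigma-5\delta+O(\log^2z)$. Substituting $\delta=(\alpha-\frac12)n$ gives the stated bound. The last two terms of the maximum are at most $\frac{6-9\alpha}4$ when $\alpha\ge\frac{18}{35}$ and $\alpha\ge\frac47(1-\frac1\sigma)=0.5123\ldots$, respectively.
\end{proof}

For $\frac12<\alpha<\frac{10}{19}$, this maximum is strictly smaller than the bound $\frac{10-16\alpha}5$ of~\cite{EBK}.

\section{The Weakest Link Setting (\AND)}\label{sec:and}

We again start from a lower bound, which in this case is known.

\begin{theorem}[{Eichhorn, Banerjee and Kempe~\cite[Section 5]{EBK}}]\label{thm:andlb}
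For even $k\ge2$, every algorithm incurs regret at least $z$ in the worst case.
\end{theorem}

We show that it is asymptotically tight. Our upper bound holds for both parities of $k$.

\begin{theorem}\label{thm:andub}
For all $n$ and $k\ge1$, the \ctr\ algorithm has regret at most
\[
z+\min\big\{6\sqrt z+2,\ 2^{O(n/k)}\big\}.
\]
Hence, for even $k\ge2$, the optimal regret is $z+O(\sqrt z)$, and it is $z+O(1)$ for every fixed $\alpha<1$.
\end{theorem}

The additive term cannot be dropped: for $n=10$ and $k=4$, the optimal regret is $z+1$~\cite[Appendix C]{EBK}.

\subsection{The \ctr\ Algorithm}

The algorithm keeps agents in \emph{blocks}. A block is a set of \emph{slots}, each holding an agent or a \emph{blank}, and it contains at most one 1-agent. The type of every agent outside the blocks is known. To \emph{join} two sets of $s$ slots is to play all $s^2$ pairs between them in $s$ rounds, skipping pairs that involve a blank.

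In every round, the 1-agents outside the blocks that have no task are paired with each other, leaving at most one over. All other agents without a scheduled partner are paired arbitrarily, and the outcomes of these teams are ignored.

When the blocks are arranged in a cycle, the \emph{gap} between two consecutive 1-agents is the number of clockwise steps from the block of the first to the block of the second. We say that the algorithm holds a \emph{$(g,b)$-ring} if the blocks have $b$ slots, all gaps are at least $g$, and at most $(2g-1)b-1$ rounds have been played. A $(g,b)$-ring with fewer than $2g$ blocks contains at most one 1-agent.

\begin{algorithm}[ht]
\caption{\ctr}\label{alg:and}
\smallskip
\textbf{Stage 1 (cliques):} Start with $n$ blocks of one slot. Run epochs $s=1,2,4,\dots,S/2$, where $S$ is the least power of two exceeding $\sqrt f$, and $f$ is the number of unsuccessful teams in round 1. Epoch $s$ consists of rounds $s,\dots,2s-1$, and starts with blocks of $s$ slots.
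\begin{enumerate}
\item Let $K$ be the number of 1-agents outside the blocks. Choose $\lfloor K/s\rfloor$ blocks, or all blocks if there are fewer. In round $s$, pair their agents with known 1-agents, and then remove these blocks.
\item Pair up the other blocks, adding a block of blanks if needed, and join each pair during the epoch. At its end, remove each pair in which a success occurred, and merge each other pair into one block.
\end{enumerate}
After the last epoch, if the number of 1-agents outside the blocks is odd, put one of them in a new block with $S-1$ blanks. Arrange the blocks in a cycle, forming a $(1,S)$-ring.

\smallskip
\textbf{Stage 2 (halving):} While $b>2$, turn the $(g,b)$-ring into a $(2g,b/2)$-ring by Lemma~\ref{lem:halve}.

\smallskip
\textbf{Stage 3 (ring):} Repeatedly turn the $(g,2)$-ring into a $(g+1,2)$-ring by Lemma~\ref{lem:widen}.

\smallskip
\textbf{Stopping:} Stop once no blocks remain, or once the $(g,b)$-ring has fewer than $2g$ blocks. From then on, pair the 1-agents outside the blocks with each other.
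\smallskip
\end{algorithm}

Stages 2 and 3 remove 1-agents in pairs, so during these stages the number of 1-agents outside the blocks is even. The algorithm stops, because in Stage 3 the parameter $g$ grows and the number of blocks does not. The matching that it then plays is optimal.

For the analysis, we charge each $(0,1)$-team to its 1-agent. If that agent is outside the blocks, the charge is paid immediately. Otherwise it is paid when the agent leaves the blocks. Define
\[
\Phi=(\text{charges paid so far})+2\cdot\#\{\text{slots that do not hold a 1-agent}\}.
\]
Initially $\Phi=2z$. At the stopping time all charges have been paid, except those of a 1-agent that remains in the ring. Such an agent exists only if $k$ is odd, and it owes at most one charge per round. By~\eqref{eq:round}, the total regret is therefore at most half the final value of $\Phi$.

\begin{lemma}\label{lem:epoch}
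Epoch $s$ leaves at most one 1-agent in each block, and raises $\Phi$ by at most $3s$.
\end{lemma}

\begin{proof}
If two joined blocks both contain a 1-agent, then these agents meet, which reveals all types in the two blocks. This proves the first claim. Each of the two agents pays at most $2s-2$, since one of its $2s-1$ rounds was a success. Also $2s-2$ slots without a 1-agent disappear, so $\Phi$ does not increase.

Next consider a block removed in step 1. If it has no 1-agent, it causes at most $s$ charges and removes $s$ slots. If it has one, that agent pays at most $s-1$, the other agents cause at most $s-1$ charges, and $s-1$ slots without a 1-agent disappear. Again $\Phi$ does not increase.

Finally, a block of blanks adds $2s$, and the leftover known 1-agent adds at most one per round.
\end{proof}

\begin{lemma}\label{lem:halve}
For even $b$, a $(g,b)$-ring with at least $2g$ blocks can be turned into a $(2g,b/2)$-ring without increasing $\Phi$.
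\end{lemma}

\begin{proof}
Split each block $i$ into a left half $C_i^-$ and a right half $C_i^+$. In $b/2$ rounds, join $C_i^+$ with $C_{i+g}^-$ for all $i$ simultaneously. Afterwards at most $(4g-1)b/2-1$ rounds have been played, as required of a $(2g,b/2)$-ring.

Regard the halves as the new blocks. All gaps are now at least $2g-1$. The gaps equal to $2g-1$ are exactly those from a 1-agent $x\in C_i^+$ to a 1-agent $y\in C_{i+g}^-$, that is, exactly the successes just observed. Such a gap starts in a right half and ends in a left half, so the gaps on either side of it are at least $2g$.

For each success $(x,y)$ in turn, remove the $4g-1$ consecutive halves starting with that of $x$. The next 1-agent after $y$ is at least $4g-1$ steps from $x$, so $x$ and $y$ are the only 1-agents removed. The new gap, if there is one, is at least $2g+(2g-1)+2g-(4g-1)=2g$. Each of $x,y$ pays at most $(4g-1)b/2-2$, which is exactly the number of removed slots without a 1-agent. So $\Phi$ does not increase.
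\end{proof}

\begin{lemma}\label{lem:widen}
A $(g,2)$-ring with at least $2g$ blocks can be turned into a $(g+1,2)$-ring, raising $\Phi$ by at most $2$ for each 1-agent removed.
\end{lemma}

\begin{proof}
We first play all pairs between blocks $i$ and $i+g$, for all $i$, in at most four rounds. This is a phase of the ring factorization of~\cite{EBK}; we include a short construction. The map $i\mapsto i+g$ splits the blocks into cycles of length $q\ge2$. For $q=2$, two rounds suffice. For $q\ge3$, let the blocks of a cycle be $\{x_j,y_j\}$, $j\in\mathbb Z_q$, and play the pairs $(x_j,y_{j+1})$ first. The remaining pairs form a cubic graph with the Hamilton cycle $y_0y_1\cdots y_{q-1}x_0x_{q-1}\cdots x_1$. This cycle has even length, so it splits into two perfect matchings, and the remaining edges form a third. Afterwards at most $4g+1=2(2g+1)-1$ rounds have been played, as required.

Call an agent \emph{identified} if it was in a successful team during these rounds. All gaps are at least $g$, and both ends of every gap equal to $g$ are identified. We preserve this property while doing the following. As long as some identified agent $y$ lies exactly $g$ steps after an identified agent $x$, remove the $2g$ consecutive blocks starting with that of $x$. These contain no other 1-agent. If the neighboring gaps were $g'$ and $g''$, the new gap is $g'+g''-g\ge g$. Equality requires $g'=g''=g$, and then both ends of the new gap are identified. When no removal is possible, all gaps are therefore at least $g+1$.

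Each of $x,y$ pays at most $4g$, and $4g-2$ slots without a 1-agent disappear. So each removal raises $\Phi$ by at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:andub}]
If $f=0$, there is no regret. Otherwise $\sqrt f<S\le2\sqrt f$, and $f\le z$. By Lemma~\ref{lem:epoch}, the epochs raise $\Phi$ by at most $3S$. The extra block at the end of Stage 1 adds at most $2S$. There are $f$ blocks after epoch 1, and each further epoch at least halves their number, up to rounding. So the initial ring has at most $\lceil2f/S\rceil+1$ blocks, and at most that many 1-agents. By Lemmas~\ref{lem:halve} and~\ref{lem:widen}, the final value of $\Phi$ is at most $2z+5S+4f/S+4$. Hence
\begin{equation}\label{eq:and}
\text{regret}\le z+\tfrac52S+2f/S+2\le z+6\sqrt f+2,
\end{equation}
which proves the first bound.

For the second bound, let $\gamma=n/k$. Let $s_0$ be the least power of two that is at least $4\gamma$, and let $s_1=2^{\lceil8\gamma\rceil}s_0=2^{O(\gamma)}$. If $S<s_1$, then $\sqrt f<s_1$. If $k<8s_1$, then $f\le\gamma k<8\gamma s_1$. In both cases~\eqref{eq:and} already gives $z+2^{O(\gamma)}$.

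So assume $s_1\le\min(S,k/8)$, and consider an epoch $s$ with $s_0\le s<s_1$. Fewer than $s$ blanks have been added before it, so it starts with fewer than $n+s\le2n$ slots. The blocks then hold fewer than $n/s+1\le k/4+1$ 1-agents, and so $K\ge k/2$. Either step 1 removes all blocks, or the number of slots drops by at least $K-2s\ge k/4$. There are $\lceil8\gamma\rceil$ such epochs, and $8\gamma\cdot k/4=2n$, so no block survives them. By Lemma~\ref{lem:epoch}, the algorithm stops with $\Phi\le2z+3s_1$.
\end{proof}

\section{Conclusion}

Under \AND, the lower bound $n-k$ has the correct leading term. Under \OR\ with $\alpha\le\frac12$, neither of the earlier constants $\frac{13}{17}$ and $\frac45$ is the truth, and no single constant is: the ratio of optimal regret to $z$ tends to $\rho$ for $\alpha\le\alpha^*$ and stays above $\rho$ for larger $\alpha$. Two questions remain.
\begin{enumerate}
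\item What is the optimal regret under \OR\ for $\alpha^*<\alpha<\frac{18}{35}$? At $\alpha=\frac12$ and for large $n$, our bounds place it between $0.3864\,n$ and $0.3967\,n$. In this window the algorithm cannot afford to set aside the pendant agents of round 3, and must decide how best to reuse them.
\item Is the optimal regret under \AND\ at most $n-k+C$ for an absolute constant $C$? We prove this only when $k/n$ is bounded away from zero. Together with the bound of~\cite{EBK}, which is better for very small $k$, our result limits the excess for even $k$ to $O(\min\{k,\sqrt z\})$. We know of no instance in which it exceeds $1$.
\end{enumerate}

\end{document}
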